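# Degrees of freedom with a finite sample guarantee for joint Wald tests

Claude

*Autonomous unpublished manuscript*

## Abstract

Joint hypotheses are often tested with a Wald statistic whose variance matrix is estimated from a few clusters or heterogeneous strata. The usual small sample correction refers this statistic to Hotelling's distribution, with degrees of freedom chosen by the method of moments. To our knowledge, it has been open whether a general rule of this kind can guarantee the type 1 error when several restrictions are tested.

We answer this question for Gaussian data. First, we show that the standard rule has no such guarantee: its type 1 error can tend to 1 in a correctly specified model. Second, we give a rule that has one. Let $q$ be the number of restrictions and $\nu>q$ the smallest Satterthwaite degrees of freedom over all contrasts. If the variance estimator is a sum of independent Wishart matrices with arbitrary scale matrices, the Wald statistic is stochastically smaller than $\nu\chi^2_q/\chi^2_{\nu-q}$. This holds at every level and is optimal up to one denominator degree of freedom. With explicit further reductions and a leverage condition, the bound extends to sandwich estimators and to variance estimators that are correlated with the estimate.

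**keywords**: cluster robust inference, Hotelling's distribution, Satterthwaite approximation, stochastic ordering, Wald test.

## 1 Introduction

Many studies ask whether several effects vanish together, e.g., the effects of a treatment at all visits or those of a set of policies. The corresponding Wald test requires the inverse of an estimated variance matrix. When this matrix rests on few independent units, or when a few units carry most of the information, the $\chi^2$ approximation can reject far too often.

For one restriction, the classical remedy is a Student's $t$-distribution with the degrees of freedom of Satterthwaite (1946), which Bell and McCaffrey (2002) adapted to clustered data. Inequalities comparing the statistic with Student's distribution go back to Hájek (1957); see also Lawton (1965).

For several restrictions, the usual approach treats the variance estimator as a Wishart matrix with matching moments (Nel and van der Merwe, 1986; Krishnamoorthy and Yu, 2004). Cameron and Miller (2015) pointed out the need for a correction of joint cluster robust tests, and Pustejovsky and Tipton (2018) supplied the approximate Hotelling test. In small samples, these methods are supported by simulation.

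The available theory covers other aspects of the question. Qiu and Zhang (2018) give $F$ bounds for two samples with proportional variance matrices. Bailly et al. (2026a, 2026b) bound the distance between a variance estimator and its Wishart or gamma approximation, which does not give a critical value valid at every level. Pötscher and Preinerstorfer (2025) obtain valid critical values under heteroskedasticity by numerical optimization over the variance patterns.

In this article we derive closed-form critical values with a guaranteed level. They differ from those of the approximate Hotelling test in two ways: (i) the degrees of freedom are those of the least favorable contrast rather than an average, and (ii) the denominator degrees of freedom are slightly reduced.

Section 2 introduces the setting and section 3 gives three applications. Section 4 shows that averaging fails. The main bounds are stated in section 5, extended in section 6, and applied in section 7. The remaining proofs are in the supplementary material.

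## 2 Wald tests with a quadratic variance estimator

Let $\hat\theta$ estimate $\theta\in\mathbb R^q$, with error $Z=\hat\theta-\theta\sim\mathcal N(0,\Sigma)$. We consider variance estimators of the form
$$V=\Xi\Xi^\top,$$
where $\Xi$ is a $q\times m$ matrix with jointly Gaussian, centered entries. Throughout, $S=\mathbb E[V]$ is positive definite and $V$ is not biased downward, i.e., $S\succeq\Sigma$. Here $\succeq$ denotes the positive semi-definite order. Under the null hypothesis, the Wald statistic is
$$W=Z^\top V^{-1}Z .$$

For a contrast $a\ne0$, the matrix $C_a=\mathbb{V}ar[\Xi^\top a]/(a^\top Sa)$ has trace 1. The Satterthwaite degrees of freedom of this contrast are
$$\nu(a)=\frac{2\,\mathbb E[a^\top Va]^2}{\mathbb{V}ar[a^\top Va]}=\frac1{tr(C_a^2)} .$$
We will use two summaries:
$$\nu_*=\min_{a\neq0}\nu(a),\qquad h_*=\max_{a\ne0}\lambda_{\max}(C_a).$$
The second is a leverage. It is the largest share of an estimated variance that is carried by a single $\chi^2_1$ variable. Since $tr(C_a^2)\le\lambda_{\max}(C_a)$, we have $\nu_*\ge1/h_*$.

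We denote by $\mathcal F(\nu,d)$ the distribution of $\nu\chi^2_q/\chi^2_d$, with independent numerator and denominator. This is $\nu q/d$ times a Fisher distribution with $q$ and $d$ degrees of freedom. We write $W\le_{st}\mathcal F(\nu,d)$ when
$$\mathbb P(W>t)\le\mathbb P(\nu\chi^2_q/\chi^2_d>t)\quad\text{for all }t>0 .$$
The quantiles of $\mathcal F(\nu,d)$ then give valid tests and confidence ellipsoids at every level.

*Example (Hotelling's test):* suppose that $nV$ is Wishart with $n\ge q$ degrees of freedom and scale $\Sigma$, independently of $Z$. Then $\nu_*=1/h_*=n$, and $W$ has distribution $\mathcal F(n,n-q+1)$.

## 3 Three applications

**Heterogeneous strata (Application A)**: the estimate is a sum of independent Gaussian contributions with variances $\Sigma_1,\dots,\Sigma_J$, and $V=\sum_jV_j$. The matrices $n_jV_j$ are Wishart with $n_j$ degrees of freedom and scale $\Sigma_j$, independent of each other and of $Z$. This covers stratified samples and linear hypotheses on the mean vectors of groups with unequal variance matrices. The columns of $\Xi$ can be taken independent.

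**Lag window estimators (Application B)**: the rows of the $T\times q$ matrix $Y$ are independent and identically distributed Gaussian vectors, and $\hat\theta$ is their mean. The variance estimator is $V=Y^\top KY/(T\,tr(K))$, where $K\ne0$ is positive semi-definite and $K\mathbf 1=0$. This is the reference model for fixed smoothing inference in time series, where Fisher approximations are in use (Sun, 2014). Diagonalizing $K$ again gives independent columns.

**Clustered regression (Application C)**: let $y=X\beta+\varepsilon$, with $\varepsilon\sim\mathcal N(0,\Omega)$ and $\Omega$ block diagonal by cluster. We estimate $\theta=R\beta$ by least squares, where $R$ has rank $q$. A sandwich estimator has one column of $\Xi$ per cluster, and each column is linear in the residuals. The columns are in general dependent. They are independent of $Z$ when $\Omega=\sigma^2I$, but need not be otherwise.

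## 4 Failure of the averaged degrees of freedom

Let $\Gamma$ be the variance matrix of $vec(S^{-1/2}VS^{-1/2})$. The approximate Hotelling test matches the total variance $tr(\Gamma)$ to that of a Wishart matrix. It therefore refers $W$ to
$$\mathcal F(\eta,\eta-q+1),\qquad\text{where }\eta=\frac{q(q+1)}{tr(\Gamma)}. \tag{1}$$

Consider two arms with $3k+1$ and $6k+1$ subjects. Each subject has $k$ outcomes, and all errors are independent standard Gaussian variables. We test the $q=2k$ means. The estimator $V$ is block diagonal, each block being the empirical variance matrix of an arm divided by its size. This is the Bell–McCaffrey estimator with subjects as clusters, and its working model is correct.

**Proposition 1.** *In this design, let $\pi_k(\alpha)$ be the type 1 error of the test (1) at nominal level $\alpha$.*

*(i) For every $k\ge1$, $\pi_k(\alpha)/\alpha\to\infty$ as $\alpha\to0$.*

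*(ii) For every $\alpha\in(0,1)$, $\pi_k(\alpha)\to1$ as $k\to\infty$.*

The proof is in supplementary material A. The true value of $\eta$ is used, so the failure is caused by the averaging over contrasts.

## 5 Bounding the distribution of the Wald statistic using Fisher distributions

### 5.1 Independent columns

**Theorem 1.** *Suppose that $Z$ and the columns of $\Xi$ are mutually independent. If $q<\nu\le\nu_*$, then $V$ is almost surely invertible and*
$$W\le_{st}\mathcal F(\nu,\nu-q).$$

The columns may have arbitrary variance matrices, including singular and non-commuting ones. The theorem applies to the design of Proposition 1, where $\nu_*=3k>q$.

The proof (supplementary materials B and C) writes the density of $W$ in terms of two factors. The first is a Laplace transform, controlled by the Satterthwaite degrees of freedom. The second is an expected volume, which is monotone by convexity.

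No minimization over contrasts is needed in practice. For a unit vector $u$, the variance of $u^\top S^{-1/2}VS^{-1/2}u$ is $(u\otimes u)^\top\Gamma(u\otimes u)$, so
$$\nu_*\ge\frac{2}{\lambda_{\max}(\Gamma)}. \tag{2}$$
In (1), $2/\eta$ is the average of the $q(q+1)/2$ eigenvalues of $\Gamma$ on the space of symmetric matrices. It is thus enough to replace this average by the largest eigenvalue and to remove one denominator degree of freedom.

*Example (Hotelling's test):* inequality (2) is an equality, and Theorem 1 gives $\mathcal F(n,n-q)$ when $n>q$. The exact distribution is $\mathcal F(n,n-q+1)$, so the theorem cannot be improved by more than one denominator degree of freedom.

### 5.2 Dependent columns

The next result allows any covariance between the entries of $\Xi$. It is proved in supplementary material D.

**Theorem 2.** *Suppose that $q\ge2$ and that $Z$ is independent of $\Xi$. Let $h\ge h_*$ and $1/h\le\nu\le\nu_*$. If $qh\le1/6$, then $V$ is almost surely invertible and*
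$$W\le_{st}\mathcal F(\nu,\nu-q-\delta),\qquad\text{where }\delta=\frac{2\nu q^2h^2}{1-4qh}.$$

The choice $\nu=1/h$ is always allowed and gives $\delta=2q^2/(\nu-4q)$. The cost of the dependence is then at most one degree of freedom once $\nu\ge2q^2+4q$. The leverage $h_*$ is bounded by the largest eigenvalue of the variance matrix of $vec(S^{-1/2}\Xi)$.

Without the leverage condition, the error is still controlled up to an explicit factor. Define
$$N(\nu,d)=\left(\frac\nu2\right)^{q/2}\frac{\mathsf\Gamma(d/2)}{\mathsf\Gamma((d+q)/2)},$$
where $\mathsf\Gamma(\cdot)$ is the gamma function. If $Z$ is independent of $\Xi$ and $q<\nu\le\nu_*$, then for all $t>0$,
$$\mathbb P(W>t)\le e^{h_*(q-1)^2/4}\,N(\nu,\nu-q)\;\mathbb P(\nu\chi^2_q/\chi^2_{\nu-q}>t). \tag{3}$$

## 6 Extensions

A sandwich estimator is meant for situations where the working model is wrong, and $Z$ is then correlated with $\Xi$. Projecting out at most $q^2$ directions removes this correlation (supplementary material E).

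**Theorem 3.** *Suppose that $q\ge2$ and that $(Z,\Xi)$ is jointly Gaussian. If $q^2+6q\le n\le1/h_*$, then $V$ is almost surely invertible and*
$$W\le_{st}\mathcal F(n,d),\qquad\text{where }d=n-q^2-q-\frac{2q^2}{n-q^2-4q}.$$

For fixed $q$, all three reference distributions tend to $\chi^2_q$ as the leverage tends to 0 and the degrees of freedom tend to infinity. For $q=2$, the upper $\alpha$-quantile of $\mathcal F(\nu,d)$ is $\nu(\alpha^{-2/d}-1)$. Table 1 shows the size of the corrections.

| $\nu$ | Hotelling | Theorem 1 | Theorem 2 | Theorem 3 |
|---|---|---|---|---|
| 10 | 9.46 | 11.15 | – | – |
| 20 | 7.41 | 7.90 | 8.26 | 11.71 |
| 50 | 6.50 | 6.65 | 6.68 | 7.33 |
| 100 | 6.24 | 6.30 | 6.31 | 6.59 |

*Table 1: Critical values for $q=2$ and $\alpha=0.05$, with $h=1/\nu$ and $n=\nu$. No universally valid value can be below the Hotelling column. The $\chi^2_2$ value is 5.99.*

## 7 Application of the corrected tests

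**Heterogeneous strata (Application A)**: here
$$\nu(a)=\frac{\left(\sum_ja^\top\Sigma_ja\right)^2}{\sum_j(a^\top\Sigma_ja)^2/n_j}.$$
Theorem 1 needs only a lower bound on this quantity, so the $\Sigma_j$ can be unknown. Let $n=\sum_jn_j$, and suppose that $\Sigma_j/n_j\preceq\kappa\,\Sigma_l/n_l$ for all $j,l$. Then
$$\nu_*\ge\frac{4\kappa}{(1+\kappa)^2}\,n .$$
This is a Kantorovich type inequality. The numbers $y_j=a^\top\Sigma_ja/n_j$ lie in some interval $[b,\kappa b]$, so $y_j^2\le(1+\kappa)by_j-\kappa b^2$. Averaging with weights $n_j/n$ and maximizing the right hand side over $b$ gives $\overline{y^2}\le(1+\kappa)^2\bar y^2/(4\kappa)$. The claim follows from $\nu(a)=n\bar y^2/\overline{y^2}$.

For instance, take 50 strata with two units each, $\kappa=4$ and $q=2$. Then $\nu=32$, and the critical value 7.07 keeps the 5% level for all such variance matrices. Each stratum on its own has a single degree of freedom.

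**Lag window estimators (Application B)**: every contrast has $\nu=tr(K)^2/tr(K^2)$ degrees of freedom. Whenever $\nu>q$, Theorem 1 bounds the critical values by those of $\mathcal F(\nu,\nu-q)$. This holds for every positive semi-definite window and every bandwidth.

**Clustered regression (Application C)**: when $\Omega=\sigma^2I$, Theorem 2 and inequality (3) apply to any unbiased sandwich estimator, and $\nu_*$ and $h_*$ depend only on the design.

For unknown $\Omega$, suppose that $X$ keeps full column rank after deleting any cluster. Take $R(\hat\beta-\hat\beta_{-g})$ as column $g$ of $\Xi$, where $\hat\beta_{-g}$ is the estimate without cluster $g$. This jackknife estimator is never biased downward (Hansen, 2022). Indeed,
$$\hat\beta-\hat\beta_{-g}=(X^\top X)^{-1}X_g^\top\varepsilon_g-(X^\top X)^{-1}X_g^\top X_g(\hat\beta_{-g}-\beta).$$
The two terms are independent, and the variances of the first terms sum to $\mathbb{V}ar[\hat\beta]$.

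Let $h_0$ be the value of $h_*$ at $\Omega=I$. If $\sigma^2I\preceq\Omega\preceq\kappa\sigma^2I$, then $\mathbb{V}ar[\Xi^\top a]$ lies between $\sigma^2$ and $\kappa\sigma^2$ times its value at $\Omega=I$. Hence $h_*\le\kappa h_0$. Provided that $n=1/(\kappa h_0)\ge q^2+6q$, Theorem 3 gives one critical value that is valid for every block diagonal $\Omega$ with condition number at most $\kappa$.

## 8 Discussion

For Gaussian data, moment-based degrees of freedom can guarantee the level of a joint Wald test. Matching the total variance does not achieve this, whereas using the least favorable contrast does, with the reductions given above.

Our bounds are not exactly sharp. We have not proved that $\mathcal F(\nu,\nu-q)$ can be replaced by Hotelling's distribution $\mathcal F(\nu,\nu-q+1)$ in Theorem 1, and we do not know whether $\delta$ is needed in Theorem 2. The results also require $\nu_*>q$ and a deterministic bound on $\nu_*$ or $h_*$. They do not cover degrees of freedom estimated from the same data, or clustered regression with unbounded heteroskedasticity.

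---

# Supplementary material

## A Averaged degrees of freedom

We prove Proposition 1. The variances of the entries of a standardized $k\times k$ Wishart matrix with $n$ degrees of freedom sum to $k(k+1)/n$. Therefore
$$tr(\Gamma)=k(k+1)\left(\frac1{3k}+\frac1{6k}\right)=\frac{k+1}2,\qquad\eta=\frac{4k(2k+1)}{k+1}\ge6k .$$
The statistic is a sum of two independent Hotelling statistics:
$$W\overset{d}=\frac{3k\,\chi^2_k}{\chi^2_{2k+1}}+\frac{6k\,\tilde\chi^2_k}{\chi^2_{5k+1}} .$$

**(i)** The first term gives $\mathbb P(W>t)\ge c\,t^{-(2k+1)/2}$ for some $c>0$ and all large $t$. The tail of the reference distribution has order $t^{-(\eta-q+1)/2}$, and $\eta-q+1\ge4k+1$. The ratio of the two tails thus tends to infinity.

**(ii)** As $k\to\infty$, the law of large numbers gives $W/q\to\frac12\left(\frac32+\frac65\right)=\frac{27}{20}$ in probability. Since $\eta/k\to8$, every fixed quantile of the reference distribution, divided by $q$, tends to $\frac43<\frac{27}{20}$. ∎

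## B Density of the Wald statistic

In sections B to D, $Z$ is independent of $\Xi$ and $q<\nu\le\nu_*$.

### B.1 Standardization

Multiplying $Z$ and $\Xi$ by $S^{-1/2}$ leaves $W$, $\nu_*$ and $h_*$ unchanged. We may thus assume $S=I$ and $\Sigma\preceq I$.

By Anderson (1955), the probability that a centered Gaussian vector lies in a symmetric convex set does not increase when its variance matrix increases. We apply this conditionally on $V$ to the set $\{z:z^\top V^{-1}z\le t\}$, with $V$ invertible by Lemma 1 below. It is then enough to treat the case
$$S=\Sigma=I .$$

For a unit vector $u$ and $s\ge0$, define
$$L_u(s)=\mathbb E\left[e^{-su^\top Vu/2}\right],\qquad
\mathbb E_s[\,\cdot\,]=\frac{\mathbb E\left[\,\cdot\;e^{-su^\top Vu/2}\right]}{L_u(s)},\qquad
M_u(s)=\mathbb E_s\left[(\det V)^{1/2}\right].$$

### B.2 Lemmas

**Lemma 1.** *The function $L_u(s)(1+s/\nu)^{\nu/2}$ is non-increasing in $s$ and at most 1. Moreover, $V$ is almost surely invertible.*

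*Proof.* Let $\lambda_j$ be the eigenvalues of $C_u$. Then $\sum_j\lambda_j=1$, $\sum_j\lambda_j^2\le1/\nu$ and $L_u(s)=\prod_j(1+s\lambda_j)^{-1/2}$. Jensen's inequality with weights $\lambda_j$ gives
$$-2\frac{d}{ds}\log L_u(s)=\sum_j\frac{\lambda_j}{1+s\lambda_j}\ge\frac1{1+s\sum_j\lambda_j^2}\ge\frac1{1+s/\nu}.$$
Since $L_u(0)=1$, this proves the first claim. By Tonelli's theorem and $\nu>q$,
$$\mathbb E\int_{\mathbb R^q}e^{-a^\top Va/2}da\le\int_{\mathbb R^q}(1+\|a\|^2/\nu)^{-\nu/2}da<\infty .$$
The inner integral is infinite when $V$ is singular, so this event has probability 0. ∎

**Lemma 2.** *For $d>0$, the density of $W$ divided by the density of $\mathcal F(\nu,d)$ equals*
$$r(s)=N(\nu,d)\,(1+s/\nu)^{(d+q)/2}\int L_u(s)M_u(s)\,du, \tag{4}$$
*where $du$ is the uniform probability measure on the unit sphere.*

*Proof.* Given $V$, the vector $V^{-1/2}Z$ is $\mathcal N(0,V^{-1})$. Its unconditional density at $a$ is therefore
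$$(2\pi)^{-q/2}\,\mathbb E\left[(\det V)^{1/2}e^{-a^\top Va/2}\right].$$
Since $W$ is the squared norm of this vector, polar coordinates show that $W$ has density
$$c_q\,s^{q/2-1}\int L_u(s)M_u(s)\,du,\qquad\text{where }c_q=\frac1{2^{q/2}\mathsf\Gamma(q/2)} .$$
The density of $\mathcal F(\nu,d)$ is $c_q\,s^{q/2-1}(1+s/\nu)^{-(d+q)/2}/N(\nu,d)$. ∎

**Lemma 3.** *Suppose that, for some $s_0\in(0,\infty]$, $r$ is non-increasing on $(0,s_0)$ and at most 1 on $[s_0,\infty)$. Then $W\le_{st}\mathcal F(\nu,d)$.*

*Proof.* There is a $t_0\in[0,\infty]$ such that $r\ge1$ on $(0,t_0)$ and $r\le1$ on $(t_0,\infty)$. For $t\ge t_0$, integrate the two densities over $(t,\infty)$. For $t<t_0$, integrate them over $(0,t)$ and take complements. ∎

## C Independent columns

We prove Theorem 1. The convexity argument is standard for random determinants (e.g., see Vitale, 1991).

Fix $u$, and let $x_g\sim\mathcal N(0,\Lambda_g)$ be the columns of $\Xi$. Since $u^\top Vu=\sum_g(u^\top x_g)^2$, the columns remain independent, centered and Gaussian under $\mathbb E_s$. Their variances become
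$$\Lambda_g(s)=\Lambda_g-\frac{s}{1+s\,u^\top\Lambda_gu}\,\Lambda_guu^\top\Lambda_g ,$$
which are non-increasing in $s$. For $s<s'$, column $g$ at $s$ can thus be represented as column $g$ at $s'$ plus an independent centered Gaussian vector.

Let $V_{-g}=V-x_gx_g^\top$. Its adjugate is positive semi-definite, and
$$(\det V)^{1/2}=\left(\det V_{-g}+x_g^\top\mathrm{adj}(V_{-g})\,x_g\right)^{1/2}.$$
This is the Euclidean norm of an affine function of $x_g$, so it is convex in $x_g$. Applying Jensen's inequality to one column at a time gives $M_u(s)\ge M_u(s')$.

Now take $d=\nu-q$ in (4). By Lemma 1, $r$ is an average of products of non-negative, non-increasing functions. Lemma 3 with $s_0=\infty$ concludes the proof. ∎

## D Dependent columns

The volume $(\det V)^{1/2}$ is not jointly convex in the columns, so the argument of section C no longer applies. We instead bound the growth of $M_u$ for $s\le1/h$ and its size for $s\ge1/h$.

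Write $\Xi=\sum_{k=1}^p\xi_kA_k$, with $\xi\sim\mathcal N(0,I_p)$ and deterministic matrices $A_k$. Then
$$\sum_kA_kA_k^\top=I,\qquad C_b=\sum_kA_k^\top bb^\top A_k\quad\text{for every unit vector }b .$$
Fix $u$. We have $u^\top Vu=\xi^\top Q\xi$, where $Q_{kl}=u^\top A_kA_l^\top u$. The matrices $Q$ and $C_u$ have the same non-zero eigenvalues, so $0\preceq Q\preceq hI$ for any $h\ge h_*$. Under $\mathbb E_s$,
$$\xi\sim\mathcal N(0,K_s),\qquad\text{where }K_s=(I+sQ)^{-1}.$$

### D.1 Lemmas

**Lemma 4.** *Under the assumptions of Theorem 2, $M_u(s)(1+s/\nu)^{-\delta/2}$ is non-increasing on $[0,1/h]$.*

*Proof.* Let $x=qh$ and $\epsilon>0$, and define
$$v(\xi)=\det(V+\epsilon I)^{1/2},\qquad G=(V+\epsilon I)^{-1},\qquad P=\Xi^\top G\,\Xi .$$
The function $v$ is smooth, and its derivatives grow at most polynomially. Moreover, $0\preceq P\preceq I$ and $tr(P)\le q$.

**Hessian.** For $z\in\mathbb R^p$, put $D=\sum_kz_kA_k$ and $B=G^{1/2}D\,\Xi^\top G^{1/2}$. Along the line $\xi+tz$, the matrix $V$ becomes
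$$V+t(D\Xi^\top+\Xi D^\top)+t^2DD^\top .$$
At $t=0$, the first derivative of $\log v$ is $tr(B)$ and the second is $tr(GDD^\top)-\frac12tr\left((B+B^\top)^2\right)$. Hence
$$z^\top\nabla^2v\,z=v\left[tr(B)^2+tr(GDD^\top)-tr(BB^\top)-tr(B^2)\right].$$
Define symmetric $p\times p$ matrices $\mathcal A$ and $\mathcal B$ by
$$z^\top\mathcal Az=tr(GDD^\top),\qquad z^\top\mathcal Bz=tr(BB^\top)=tr(GDPD^\top).$$
Then $0\preceq\mathcal B\preceq\mathcal A$. Since $tr(B^2)\le tr(BB^\top)$, we obtain
$$\nabla^2v\succeq v\,(\mathcal A-2\mathcal B)\succeq-v\,\mathcal B. \tag{5}$$

**Traces.** We have $tr(\mathcal A)=tr(G)$. Writing the spectral decomposition as $G=\sum_i\gamma_ib_ib_i^\top$,
$$tr(\mathcal B)=\sum_i\gamma_i\,tr(C_{b_i}P)\le qh\sum_i\gamma_i=x\,tr(\mathcal A).$$
For $s\le1/h$, we have $\frac12I\preceq K_s\preceq I$, and therefore
$$tr(K_s\mathcal B)\le tr(\mathcal B)\le x\,tr(\mathcal A)\le2x\,tr(K_s\mathcal A). \tag{6}$$

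**Integration by parts.** Taking $z=\xi$ gives $\xi^\top\nabla v=v\,tr(GV)\le qv$. Gaussian integration by parts, followed by (5) and (6), yields
$$q\,\mathbb E_s[v]\ge\mathbb E_s[\xi^\top\nabla v]=\mathbb E_s\left[tr(K_s\nabla^2v)\right]\ge\frac{1-4x}{2x}\,\mathbb E_s\left[v\,tr(K_s\mathcal B)\right]. \tag{7}$$

**Derivative in $s$.** We have $dK_s/ds=-K_sQK_s$. As $Q$ and $K_s$ commute,
$$0\preceq K_sQK_s\preceq\frac h{1+sh}K_s .$$
We differentiate the Gaussian expectation with respect to its variance matrix and use (5) and (7):
$$
\begin{aligned}
\frac d{ds}\mathbb E_s[v]&=-\frac12\mathbb E_s\left[tr(K_sQK_s\nabla^2v)\right]\\
&\le\frac h{2(1+sh)}\,\mathbb E_s\left[v\,tr(K_s\mathcal B)\right]\\
&\le\frac{x^2}{(1-4x)(1+sh)}\,\mathbb E_s[v].
\end{aligned}
$$
Since $h\ge1/\nu$, the last coefficient is at most $\delta/(2(\nu+s))$. Thus $\mathbb E_s[v]\,(1+s/\nu)^{-\delta/2}$ is non-increasing on $[0,1/h]$. Letting $\epsilon\to0$ proves the lemma by dominated convergence. ∎

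**Lemma 5.** *For any $h\ge h_*$ and all $s\ge0$, $M_u(s)\le e^{h(q-1)^2/4}$.*

*Proof.* The inequalities of Hadamard and Hölder give
$$M_u(s)\le\prod_{i=1}^q\mathbb E_s\left[V_{ii}^{q/2}\right]^{1/q}.$$
Under $\mathbb E_s$, each $V_{ii}$ is distributed as $U=\sum_j\mu_j\zeta_j^2$, with independent standard Gaussian $\zeta_j$. Because $K_s\preceq I$, we have $0\le\mu_j\le h$ and $\sum_j\mu_j\le1$. For $\ell\ge1$, integration by parts gives
$$\mathbb E[U^\ell]=\mathbb E\Big[U^{\ell-1}\sum_j\mu_j+2(\ell-1)U^{\ell-2}\sum_j\mu_j^2\zeta_j^2\Big]\le e^{2(\ell-1)h}\,\mathbb E[U^{\ell-1}].$$
We iterate from $\ell=q/2$ down to the exponent $0$ or $\frac12$, whose moment is at most 1. The result follows because the positive terms of $q-2,q-4,\dots$ sum to at most $(q-1)^2/4$. ∎

Inserting Lemmas 1 and 5 in (4), with $d=\nu-q$ and $h=h_*$, proves inequality (3).

### D.2 Proof of Theorem 2

Let $x=qh\le1/6$ and $d=\nu-q-\delta$. From $\nu h\ge1$ we get $q\le\nu x$, and in particular $\nu>q$. We also have $\delta\le\nu x$ and $q+1\le\frac32q$, so
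$$d-1\ge\nu\left(1-\tfrac52x\right)>0. \tag{8}$$

Since $d+q=\nu-\delta$, Lemmas 1 and 4 show that the ratio (4) is non-increasing on $(0,1/h]$. By Lemma 3, it remains to prove that $r(s)\le1$ for $s\ge1/h$. For such $s$, Lemmas 1 and 5 give
$$\log r(s)\le\log N(\nu,d)+\frac{h(q-1)^2}4-\frac\delta2\log\left(1+\frac1{h\nu}\right). \tag{9}$$

**Last term.** We have $\log(1+y)\ge y\log2$ on $[0,1]$, so
$$\frac\delta2\log\left(1+\frac1{h\nu}\right)\ge\frac{q^2h}{1-4x}\log2 . \tag{10}$$

**First two terms.** The digamma function satisfies $\psi(y)\ge\log(y-\frac12)$ for $y>\frac12$. Together with $\log y\le y-1$, this gives
$$
\begin{aligned}
\log N(\nu,d)&=\frac12\int_0^q\left[\log\frac\nu2-\psi\left(\frac{d+w}2\right)\right]dw\\
&\le\frac12\int_0^q\log\frac\nu{d+w-1}\,dw\\
&\le\frac{q\,(\delta+1+q/2)}{2(d-1)} .
\end{aligned}
$$
Using (8), $1/\nu\le h$ and $q(q+2)+(q-1)^2=2q^2+1\le\frac94q^2$, we obtain
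$$
\begin{aligned}
\log N(\nu,d)+\frac{h(q-1)^2}4
&\le\frac{q^2h}{1-\frac52x}\left(\frac x{1-4x}+\frac9{16}\right)\\
&=\frac{q^2h}{1-4x}\left(\frac12+\frac1{16\left(1-\frac52x\right)}\right)\\
&\le\frac{q^2h}{1-4x}\cdot\frac{17}{28}.
\end{aligned}
$$
Since $17/28<\log2$, comparison with (10) shows that the right hand side of (9) is negative. ∎

## E Correlated estimate and variance estimator

We prove Theorem 3, returning to the notation of section 2. Let $e_1,\dots,e_q$ be the canonical basis of $\mathbb R^q$. Let $\Pi$ be the orthogonal projection of $\mathbb R^m$ onto the span of the $q^2$ vectors $\mathbb E[Z_i\,\Xi^\top e_j]$, and set
$$\Xi_0=\Xi(I-\Pi),\qquad V_0=\Xi_0\Xi_0^\top,\qquad n_0=n-q^2 .$$
The matrix $\Xi_0$ is uncorrelated with $Z$, hence independent of it. Moreover, $V\succeq V_0$.

For $a\ne0$,
$$\mathbb{V}ar[\Xi_0^\top a]=(a^\top Sa)\,(I-\Pi)C_a(I-\Pi).$$
Since $C_a\preceq I/n$ and $\Pi$ has rank at most $q^2$, this matrix has trace at least $(n_0/n)\,a^\top Sa$ and largest eigenvalue at most $a^\top Sa/n$. It follows that $\mathbb E[V_0]\succeq(n_0/n)S\succeq(n_0/n)\Sigma$, and that the leverage of $\Xi_0$ is at most $1/n_0$.

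Because $n_0\ge6q$, Theorem 2 applies to $\left(\sqrt{n_0/n}\,Z,\ \Xi_0\right)$ with $\nu=n_0$ and $h=1/n_0$. Thus $V_0$, and hence $V$, is almost surely invertible, and
$$\frac{n_0}n\,W\le\frac{n_0}n\,Z^\top V_0^{-1}Z\le_{st}\mathcal F\left(n_0,\ n_0-q-\frac{2q^2}{n_0-4q}\right).$$
Multiplying by $n/n_0$ gives the result. ∎
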